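\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbf R}
\newcommand{\Po}{\mathbf P_0}
\newcommand{\E}{\mathscr E}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\let\epsilon\varepsilon
\let\le\leqslant
\let\ge\geqslant
\allowdisplaybreaks

\begin{document}

\title[Convergence and expansion of the prescribed $Q$-curvature flow]{Convergence and expansion of the prescribed $Q$-curvature flow on closed manifolds of even dimension}
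\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed manifold of even dimension $n\ge4$ whose GJMS operator is positive modulo constants, we study the gradient flow
\[
\partial_tg=-2\Big(Q_g-\frac{\int_MfQ_g\,d\mu_g}{\int_Mf^2\,d\mu_g}f\Big)g .
\]
Ng\^o and Zhang proved its sequential convergence, assuming that $f^+$ is small when the total $Q$-curvature is negative and that $f>0$ when it is supercritical. In the negative case we determine the long time behavior for all $f$ and all initial data: the flow either converges smoothly, or expands and converges smoothly after rescaling. In the non-resonant supercritical case we allow $f$ to change sign, provided that $df\ne0$ on $\partial\{f>0\}$, and show that the flow converges if and only if its energy is bounded from below. No subsequence of times is needed. A four-dimensional example shows that this criterion is false without the condition on $df$.
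\end{abstract}

\maketitle

\section{Introduction}

On a closed connected Riemannian manifold $(M,g)$ of even dimension $n\ge4$, Graham, Jenne, Mason, and Sparling \cite{GJMS} constructed a conformally covariant operator $\mathbf P_g$ with leading term $(-\Delta_g)^{n/2}$. It is formally self-adjoint, and for $n=4$ it is the Paneitz operator. It governs the change of Branson's $Q$-curvature within a conformal class. Namely, fix a metric $g_0$ and write $\Po=\mathbf P_{g_0}$ and $Q_0=Q_{g_0}$. Then $e^{2u}g_0$ has $Q$-curvature
\[
Q_u=e^{-nu}(\Po u+Q_0).
\]
Thus \emph{the prescribed $Q$-curvature problem} for a smooth function $f\not\equiv0$ is the equation
\begin{equation}\label{eqQ}
\Po u+Q_0=fe^{nu}.
\end{equation}
Its nature depends on the position of the conformal invariant $\kappa$ relative to $\Lambda_n$, where
\[
\kappa=\int_MQ_0\,d\mu_{g_0},\qquad \Lambda_n=(n-1)!\vol(\mathbb S^n).
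\]
One speaks of the \emph{negative}, \emph{subcritical}, and \emph{supercritical} cases when $\kappa<0$, $\kappa<\Lambda_n$, and $\kappa>\Lambda_n$, respectively, and of resonance when $\kappa\in\Lambda_n\mathbb N=\{\Lambda_n,2\Lambda_n,\dots\}$. Every solution to \eqref{eqQ} belongs to
\[
Y=\Big\{u\in C^\infty(M):\int_Mfe^{nu}\,d\mu_{g_0}=\kappa\Big\}.
\]
Throughout the paper we assume the necessary condition $Y\neq\emptyset$ and the customary hypothesis
\begin{equation}\label{P}
\Po\ge0\quad\text{and}\quad\ker\Po=\{\text{constants}\}.\tag{P}
\end{equation}

Flow methods for \eqref{eqQ} go back to Brendle \cite{Bre}, who treated the subcritical case with $f$ of one sign. Baird, Fardoun, and Regbaoui \cite{BFR} used a different gradient flow for sign-changing $f$ on $4$-manifolds. For the case $\kappa=\Lambda_n$ see \cite{BL}. In the non-resonant supercritical case, metrics of constant $Q$-curvature were found by Djadli and Malchiodi \cite{DM} and Ndiaye \cite{Ndi}, and the corresponding flow in dimension four was analyzed by Fardoun and Regbaoui \cite{FR}.

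The present paper concerns the flow studied by Ng\^o and Zhang \cite{NZ}, namely
\begin{equation}\label{F}
\partial_tu=\lambda(t)f-Q_u,\qquad \lambda(t)=\frac{\int_MfQ_u\,d\mu_{g(t)}}{\int_Mf^2\,d\mu_{g(t)}},\qquad u(0)=u_0\in Y,\tag{F}
\end{equation}
where $g(t)=e^{2u(t)}g_0$. It preserves $Y$ and decreases the energy
\[
\E[u]=\frac n2\int_Mu\,\Po u\,d\mu_{g_0}+n\int_MQ_0u\,d\mu_{g_0}.
\]
We denote its maximal interval of existence by $[0,T)$. The main result of Ng\^o and Zhang \cite[Theorem 1.1]{NZ} says that for $\kappa\notin\Lambda_n\mathbb N$ the flow is global and converges along a sequence of times, subject to two restrictions. In the negative case it is required that
\begin{equation}\label{small}
\sup_Mf^+\le C_0\exp\big(-\tau\|u_0\|_{H^{n/2}(M)}^2\big)
\end{equation}
for certain constants $C_0,\tau>0$. In the supercritical case $f$ must be positive and $u_0$ must be suitably chosen. Convergence as $t\to+\infty$ is obtained in \cite[Theorem 1.5]{NZ} only in situations where \eqref{eqQ} has a unique solution.

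Both restrictions serve to bound the volume, which \eqref{F} does not preserve. On surfaces of negative Euler characteristic, Borer, Elbau, and Weth \cite{BEW} single out this lack of volume control as the obstacle to using \eqref{F}, and they work with another flow instead.

Our objective is to decide when \eqref{F} converges, with no a priori control of the volume. In the supercritical case we replace positivity of $f$ by the condition
\begin{equation}\label{R}
df\ne0\quad\text{at every point of }\partial\{f>0\}.\tag{R}
\end{equation}
It holds whenever $0$ is a regular value of $f$, hence for all positive functions and for an open dense subset of $C^\infty(M)$. Our first result is the following.

\begin{theorem}\label{thmMain}
Assume \eqref{P} and $\kappa\notin\Lambda_n\mathbb N$. If $\kappa>\Lambda_n$, assume also \eqref{R}. Then there is a constant $\E_*$, depending only on $(M,g_0)$ and $f$, such that for every $u_0\in Y$ exactly one of the following holds.
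\begin{enumerate}[label=\rm(\roman*)]
\item We have $T=+\infty$ and $\E[u(t)]\ge\E_*$ for all $t$. As $t\to+\infty$,
\[
u(t)\to u_\infty\ \text{ in }C^\infty(M),\qquad\lambda(t)\to\lambda_\infty,
\]
where $Q_{u_\infty}=\lambda_\infty f$, and $\lambda_\infty=1$ if $\kappa\ne0$.
\item We have $\E[u(t)]\to-\infty$ as $t\to T$.
\end{enumerate}
The initial data leading to {\rm(ii)} form an open subset of $Y$ in the $C^\infty$-topology. This set is empty if and only if either $0\le\kappa<\Lambda_n$, or $\kappa<0$ and $f\le0$.
\end{theorem}

In the negative case we can also describe the second alternative completely.

\begin{theorem}\label{thmNeg}
Assume \eqref{P} and $\kappa<0$. Then $T=+\infty$ for every $f$ and every $u_0\in Y$. If alternative {\rm(ii)} occurs, then there are a metric $g_\infty$ conformal to $g_0$ and a number $a_\infty$ such that
\[
(n|\kappa|t)^{-2/n}g(t)\to g_\infty\ \text{ in }C^\infty,\qquad n|\kappa|t\,\lambda(t)\to a_\infty,\qquad\E[u(t)]=\kappa\log t+O(1)
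\]
as $t\to+\infty$. The limit satisfies
\[
Q_{g_\infty}=a_\infty f+\kappa,\qquad\vol(M,g_\infty)=1,\qquad\int_Mf\,d\mu_{g_\infty}=0.
\]
\end{theorem}

The last three identities say that $(n|\kappa|t)^{2/n}g_\infty$ is a homothetically expanding solution of the flow equation.

Resonance has to be excluded in Theorem \ref{thmMain}. Indeed, on the round sphere with $f=2+x_{n+1}$, the energy is bounded from below on $Y$ by Beckner's inequality \cite{Bec}, while \eqref{eqQ} has no solution by the Kazdan--Warner obstruction. It is then natural to ask whether \eqref{R} can be dropped. The answer is no, even for the mildest degeneracy.

\begin{theorem}\label{thmEx}
There are a closed $4$-manifold $(M,g_0)$ satisfying \eqref{P} with $\kappa=\frac32\Lambda_4$, and a smooth function $f\ge0$ whose zeros are finitely many non-degenerate minima, with the following property. The flow \eqref{F} starting from the constant function in $Y$ is global and its energy is bounded from below, but $\|u(t)\|_{H^4(M)}\to+\infty$ as $t\to+\infty$.
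\end{theorem}

\begin{remark}
Some comments are in order.
\begin{enumerate}
\item Multiplying $f$ by a non-zero constant does not change the flow. So for $\kappa\neq0$ the condition $u_0\in Y$ is only a normalization, unless $\int_Mf\,d\mu_{g(0)}=0$. For $\kappa<0$ these remaining data always expand; see Remark \ref{rmkZero}.
\item The flows in \cite[Theorems 1.1 and 1.3]{NZ} are bounded in $H^{n/2}(M)$. By Proposition \ref{propLS} they all converge as $t\to+\infty$. The different subsequential limits contemplated in \cite[Remark 1.4]{NZ} therefore do not occur.
\item If $\kappa<0$, every sign-changing $f$ has expanding flow lines, however small $f^+$ is. Thus the dependence on $u_0$ in \eqref{small} cannot be removed.
\item For $\kappa>\Lambda_n$, Theorem \ref{thmMain} is a convergence criterion. We do not describe the flow further in alternative (ii), and we do not claim that (i) occurs for every $f$ satisfying \eqref{R}. For $f>0$ it does occur, by \cite[Proposition 3.10]{NZ}.
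\end{enumerate}
\end{remark}

The main step is a compactness result for approximate solutions to \eqref{eqQ}, Proposition \ref{propCpt}. Quantization for exact solutions is due to Druet and Robert \cite{DR}, Malchiodi \cite{Mal}, Ndiaye \cite{Ndi}, and Martinazzi \cite{Mar2}; the last work allows sign-changing curvature under a volume bound. Errors which are small in $L^1$ were treated in \cite{FR} for positive $f$. See also \cite{MMM} for Palais--Smale sequences on surfaces with a positive weight. In our situation neither $\int e^{nu}$ nor $\int|f|e^{nu}$ is known to be bounded. For exact solutions of second order equations this difficulty is overcome by moving planes near $\{f=0\}$, an idea of Chen and Li \cite{CL}; see also \cite{DLR}. We borrow from it a single reflection, which we apply to Green's function. It shows that the negative part of $fe^{nu}$ is almost dominated by the positive part at the mirror point, and that the dipole which it forms with its mirror image has bounded energy. To obtain convergence as $t\to+\infty$ we use Simon's method \cite{Sim}, as is done for other $Q$-curvature flows in \cite{Bre,FR,HL}.

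The paper is organized as follows. Section \ref{secFlow} collects basic facts. Sections \ref{secLow} and \ref{secHigh} contain the $H^{n/2}$-bounds and the higher order bounds. The compactness result is proved in Section \ref{secCpt}, and convergence is studied in Section \ref{secConv}. The three theorems are proved in Section \ref{secProofs}. Two auxiliary lemmas are proved in the appendices.

\section{The flow equation and its energy functional}\label{secFlow}

From now on, integrals, norms, the distance $d$, and the balls $B_r(x)$ refer to $g_0$. We identify an integrable function with the measure it defines. The averages of $\varphi$ over $M$ and over $B_r(x)$ are denoted by $\overline\varphi$ and $\varphi_{x,r}$. We set
\[
A=A[u]=\int_Mu\,\Po u,\qquad V=\int_Me^{nu},\qquad F_2=\int_Mu_t^2e^{nu}.
\]
By self-adjointness,
\begin{equation}\label{lambda}
\lambda=\Big(\int_Mf^2e^{nu}\Big)^{-1}\int_M\big((u-\overline u)\Po f+fQ_0\big)
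\end{equation}
contains no derivative of $u$. Short time existence, uniqueness, and continuous dependence on $u_0$ are therefore standard. The choice of $\lambda$ gives $\int_Mfu_te^{nu}=0$. Hence $u(t)\in Y$ and
\begin{equation}\label{evol}
\frac d{dt}\E[u]=-nF_2,\qquad V'=n\int_Mu_te^{nu}=n\kappa(\lambda-1).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\kappa||\lambda-1|\le\|u_te^{nu}\|_{L^1}\le(VF_2)^{1/2},\qquad|(V^{1/2})'|\le\tfrac n2F_2^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{finite}
\inf_{t<T}\E[u(t)]>-\infty\quad\Longrightarrow\quad\int_0^TF_2\,dt<+\infty\ \text{ and }\ V(t)\le C(1+t).
\end{equation}

Next we recall some inequalities. By \eqref{P}, $A^{1/2}$ is equivalent to $\|u-\overline u\|_{H^{n/2}}$. Consequently $\|u\|_{\BMO}\le C\|\nabla u\|_{L^n}\le CA^{1/2}$ and
\begin{equation}\label{energy}
\E[u]=\tfrac n2A+n\kappa\overline u+O(A^{1/2}).
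\end{equation}
Adams' inequality \cite{Ada}, in the form given in \cite{Bre} and \cite[Section 2]{NZ}, states that
\begin{equation}\label{Adams}
\log\int_Me^{\alpha(u-\overline u)}\le\frac{\alpha^2}{2n\Lambda_n}A+C\quad\text{for all }\alpha\in\R.
\end{equation}
On small balls we also have Trudinger's inequality: for every $p<+\infty$,
\begin{equation}\label{Trud}
\|\nabla\varphi\|_{L^n(B_r(x))}\le C_0\quad\Longrightarrow\quad\fint_{B_r(x)}e^{p|\varphi-\varphi_{x,r}|}\le C(p,C_0).
\end{equation}
For $r<r'$ we shall use the standard estimates
\begin{equation}\label{avg}
\begin{aligned}
|\varphi_{x,r}-\varphi_{x,r'}|&\le C\|\varphi\|_{\BMO}\big(1+\log(r'/r)\big),\\
|\varphi_{x,r}-\varphi_{x,r'}|&\le C\|\nabla\varphi\|_{L^n}\big(1+\log(r'/r)\big)^{1-1/n}.
\end{aligned}
\end{equation}

For a kernel $K$ we write $K\omega(x)=\int_MK(x,y)\,d\omega(y)$. Let $G$ be the symmetric Green's function of $\Po$, normalized by $G1=0$, so that $G\Po\varphi=\varphi-\overline\varphi$. With $\gamma=2/\Lambda_n$ we have
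\begin{equation}\label{Green}
G(x,y)=-\gamma\log d(x,y)+H(x,y),\qquad|\nabla_y^jG(x,y)|\le C_jd(x,y)^{-j}\quad(j\ge1),
\end{equation}
where $H$ is Lipschitz on $M\times M$; see Appendix \ref{apdGreen}. Finally, as in Brezis and Merle \cite{BM}, Jensen's inequality gives, for measures $\omega\ge0$, $p>0$, and $r\le\diam M$,
\begin{equation}\label{BM}
p\,\omega(M)\le\frac{3n}4\quad\Longrightarrow\quad\fint_{B_r(x)}\exp\Big(p\int_M\log^+\frac r{d(\cdot,y)}\,d\omega(y)\Big)\le C.
\end{equation}

\section{Boundedness of \texorpdfstring{$u(t)$ in $H^{n/2}(M)$}{u(t) in the energy space}}\label{secLow}

\subsection{The negative case}

Instead of bounding the volume, we show that a large volume forces $\lambda$ to be small.

\begin{lemma}\label{lemNeg}
Let $\kappa<0$ and $\E_0\in\R$. There are $C,b>0$ such that every $u\in Y$ with $\E[u]\le\E_0$ satisfies
\[
V\ge C^{-1},\qquad A+|\overline u|\le C\log(2+V),\qquad|\lambda|\le CV^{-b},
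\]
where $\lambda$ is given by \eqref{lambda}.
\end{lemma}

\begin{proof}
The first bound follows from $|\kappa|\le V\sup|f|$. By \eqref{energy} we have $\frac n4A\le C+n|\kappa|\overline u$. Hence $\overline u\ge-C$ and $A\le C(1+\overline u^+)$. Jensen's inequality gives $n\overline u\le\log V+C$, and the second bound follows. Conversely, \eqref{Adams} gives $\log V\le C(1+\overline u^+)$. Jensen's inequality with weight $f^2$ gives
\[
\int_Mf^2e^{nu}\ge C^{-1}\exp\big(n\overline u-CA^{1/2}\big).
\]
By \eqref{lambda} we conclude that
\[
|\lambda|\le C(1+A^{1/2})\exp\big(CA^{1/2}-n\overline u\big)\le Ce^{-\overline u^+}\le CV^{-b}.\qedhere
\]
\end{proof}

\begin{corollary}\label{corNeg}
Let $\kappa<0$. Then $u(t)$ is bounded in $H^{n/2}(M)$ on bounded subsets of $[0,T)$. Moreover, either it is bounded in $H^{n/2}(M)$ on all of $[0,T)$, or there is $t_0<T$ such that
\begin{equation}\label{linear}
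\tfrac12n|\kappa|\le V'(t)\le\tfrac32n|\kappa|\quad\text{for all }t\in[t_0,T).
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemNeg} with $\E_0=\E[u_0]$. Then $V'=n|\kappa|(1-\lambda)$ is bounded, which gives the first claim. Choose $V_*$ such that $|\lambda|\le1/2$ whenever $V\ge V_*$. If $V$ never reaches $V_*$, the flow is bounded. If $V(t_0)\ge V_*$, then $V$ increases from $t_0$ on and \eqref{linear} holds.
\end{proof}

\subsection{The case \texorpdfstring{$0\le\kappa<\Lambda_n$}{of non-negative subcritical total curvature}}

The next lemma is contained in \cite[Section 3]{NZ}.

\begin{lemma}\label{lemSub}
If $0\le\kappa<\Lambda_n$, then $\E$ is bounded from below on $Y$, and $u(t)$ is bounded in $H^{n/2}(M)$ on $[0,T)$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then \eqref{energy} bounds $\E$ from below, and it bounds $A$ along the flow. Since $V$ is constant, Jensen's inequality and \eqref{Adams} bound $\overline u$. If $\kappa>0$, then $V\ge\kappa/\sup f$ on $Y$, so $\overline u\ge-A/(2\Lambda_n)-C$ by \eqref{Adams}. Therefore
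\[
\E[u]\ge\tfrac n2(1-\kappa/\Lambda_n)A-CA^{1/2}-C.
\]
This bounds $\E$ from below and bounds $A$ along the flow. Then \eqref{energy} bounds $\overline u$.
\end{proof}

\subsection{The supercritical case}

The following time-dependent bound needs no assumption on $f$; compare \cite[Section 3.5]{NZ}.

\begin{lemma}\label{lemSup}
If $\kappa>0$, $T<+\infty$, and $\inf_{t<T}\E[u(t)]>-\infty$, then $u(t)$ is bounded in $H^{n/2}(M)$ on $[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{CS} and \eqref{finite}, $V$ is bounded and $\lambda\in L^1(0,T)$. Put $\rho=e^{nu}$, so that $\rho_t=n(\lambda f\rho-\Po u-Q_0)$. Choose $C_1>0$ with $G_1=G+C_1\ge0$ and let $I=\int_M\rho\,G_1\rho$. Since $\int_M(u-\overline u)\rho\ge0$, we have
\[
\frac{I'}{2n}=\lambda\int_Mf\rho\,G_1\rho-\int_M(u-\overline u)\rho-\int_M\rho\,G_1Q_0\le C|\lambda|I+C.
\]
Thus $I$ is bounded, and $\int_M(u-\overline u)\rho=\int_M\Po u\,G\rho\le(AI)^{1/2}\le CA^{1/2}$. Jensen's inequality for the probability density $\rho/V$ gives
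\[
\log V-n\overline u\le\frac nV\int_M(u-\overline u)\rho+\log\vol(M).
\]
As $V\ge\kappa/\sup f$, we get $\overline u\ge-C(1+A^{1/2})$. Now \eqref{energy} bounds first $A$ and then $\overline u$.
\end{proof}

\section{Higher order bounds and the long time existence of the flow}\label{secHigh}

In order to cover the rescaled flow as well, we consider smooth solutions to
\begin{equation}\label{gen}
\partial_sw=\sum_{i=1}^la_i(s)f_i-Q_w,
\end{equation}
where $f_1,\dots,f_l$ are fixed, linearly independent smooth functions. Put $c_i[w]=\int_Mf_ie^{nw}$ and $c(s)=(c_i[w(s)])_i$. Then
\begin{align}
\frac1nc_i'&=\sum_ja_j\int_Mf_if_je^{nw}-\int_M(w\Po f_i+f_iQ_0),\label{cprime}\\
\frac d{ds}\E[w]&=-n\int_Mw_s^2e^{nw}+a\cdot c'.\label{genE}
\end{align}
By Jensen's inequality, the Gram matrix in \eqref{cprime} is uniformly positive on bounded subsets of $H^{n/2}(M)$. On such sets we therefore have
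\begin{equation}\label{mult}
a(s)=\widehat a[w(s)]+O(|c'(s)|),
\end{equation}
where $\widehat a:H^{n/2}(M)\to\R^l$ is continuous and bounded on bounded sets. The flow \eqref{F} corresponds to $l=1$ and $c'=0$. The next lemma is a local-in-time form of Brendle's estimate \cite[Section 4]{Bre}.

\begin{lemma}\label{lemReg}
Let $w$ solve \eqref{gen} on $[s_0,s_1)$, where $s_1\le+\infty$, with $\|w\|_{H^{n/2}}+|c'|\le C_0$. Then
\begin{enumerate}[label=\rm(\roman*)]
\item $\|w(s)\|_{H^n}\le C(C_0,\|w(s_0)\|_{H^n})$ for $s_0\le s<s_1$;
\item $\|w(s)\|_{C^j}\le C(C_0,j,\epsilon)$ for all $j$, all $\epsilon>0$, and $s_0+\epsilon\le s<s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mult}, $h=\sum a_if_i$ is bounded in every $C^j(M)$. Put
\[
v=e^{nw/2}Q_w,\qquad q=\|v\|_{L^2}^2,\qquad Z=1+\|\Po w+Q_0\|_{L^2}^2,
\]
so that $Z$ is comparable to $1+\|w\|_{H^n}^2$. Since
\[
\frac d{ds}\E[w]=n\int_MQ_w(h-Q_w)e^{nw}\le C-\frac n2q,
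\]
the integral of $q$ over any interval of length at most $1$ is bounded. At any fixed time,
\begin{equation}\label{elliptic}
\text{bounds for }\|w\|_{H^{n/2}}\text{ and }\int_MQ_w^2e^{nw}\text{ imply a bound for }\|w\|_{H^n}.
\end{equation}
Indeed, $\Po w+Q_0=e^{nw/2}v$ is then bounded in $L^{3/2}$ by \eqref{Adams}. So $w$ is bounded in $W^{n,3/2}\subset L^\infty$, and hence $\Po w$ is bounded in $L^2$.

Next we compute
\begin{equation}\label{Zprime}
Z'=2\int_M(\Po w+Q_0)\Po h-2\int_Me^{nw/2}v\,\Po(e^{-nw/2}v).
\end{equation}
Integrate by parts so that each factor in the last integral carries at most $n/2$ derivatives, and expand. The exponentials cancel, and the terms free of derivatives of $w$ add up to $A[v]$. Every other term is a product of two factors of the form $\nabla^jv\,\nabla^{k_1}w\cdots\nabla^{k_m}w$ with $j+k\le n/2$, where $k=\sum k_i$, and $k\ge1$ in at least one of the two. Sobolev's inequality and interpolation give
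\[
\|\nabla^{k_i}w\|_{L^{2n/k_i}}\le C\|w\|_{H^n}^{k_i/n},\qquad\|\nabla^jv\|_{L^{2n/(n-k)}}\le C\|v\|_{H^{n/2}}^{1-k/n}\|v\|_{L^2}^{k/n}.
\]
So for any $\eta>0$, a factor with $k\ge1$ has $L^2$-norm at most $\eta\|v\|_{H^{n/2}}+C_\eta(qZ)^{1/2}$. Since $\|v\|_{H^{n/2}}^2\le C(A[v]+q)$, the last integral in \eqref{Zprime} is at least $-CqZ$. Hence
\[
Z'\le C(1+q)Z.
\]
We integrate this inequality either from $s_0$, or from a nearby earlier time at which $q$ is bounded and \eqref{elliptic} applies. This proves (i), and it bounds $\|w\|_{H^n}$ by $C(C_0,\epsilon)$ for $s\ge s_0+\epsilon/2$.

For these times $w$ is bounded in $C^1(M)$ and $w_s$ in $L^2(M)$. By interpolation, $w$ is uniformly H\"older continuous in space and time. Now (ii) follows from the interior $L^p$-estimates for the parabolic equation $w_s+e^{-nw}\Po w=h-e^{-nw}Q_0$, differentiated repeatedly in space.
\end{proof}

If $T<+\infty$ and $u(t)$ were bounded in $H^{n/2}(M)$, then by Lemma \ref{lemReg} the flow would extend smoothly beyond $T$. The results of Section \ref{secLow} thus give the following.

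\begin{corollary}\label{corGlobal}
We have $T=+\infty$ if $\kappa<\Lambda_n$, and also if the energy is bounded from below along the flow.
\end{corollary}

\section{Improved \texorpdfstring{$H^{n/2}$}{energy space}-bound in the supercritical case}\label{secCpt}

This section is devoted to the following result.

\begin{proposition}\label{propCpt}
Let $\Lambda_n<\kappa\notin\Lambda_n\mathbb N$ and let $f$ satisfy \eqref{R}. Suppose that smooth functions $u_k$ satisfy
\begin{equation}\label{approx}
\Po u_k+Q_0=fe^{nu_k}+h_k,\qquad\|h_k\|_{L^1}\to0,\qquad\E[u_k]\le C.
\end{equation}
Then $(u_k)$ is bounded in $H^{n/2}(M)$.
\end{proposition}

Note that $\int_Mfe^{nu_k}\to\kappa$. If $A[u_k]$ is bounded, then $\overline u_k$ is bounded from above by \eqref{energy} and from below by \eqref{Adams}. So we assume, by way of contradiction, that $A[u_k]\to+\infty$ along a subsequence. We take $k$ large and usually omit it from the notation. Constants are independent of $k$. By \eqref{energy},
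\begin{equation}\label{ubar}
\overline u\le-A/(4\kappa).
\end{equation}

Let $\Omega=\{f>0\}$. By \eqref{R}, $\partial\Omega$ is a smooth closed hypersurface across which $f$ changes sign. Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$; if $\partial\Omega=\emptyset$, put $\delta\equiv1$. Fix a sufficiently small $\delta_0>0$. Then $|f|+|\nabla f|\ge C^{-1}$ on $\{\delta\ge-\delta_0\}$, and $f/\delta$ is smooth and positive on $\{|\delta|\le\delta_0\}$. To measure the size of $|f|e^{nu}$ on a ball we use
\[
\Theta(x,r)=(|f(x)|+r)\,r^ne^{nu_{x,r}}.
\]

\begin{lemma}\label{lemTheta}
If $\delta(x)\ge-\delta_0$, $r\le\delta_0$, and $\fint_{B_r(x)}|u-u_{x,r}|\le b$, then $\Theta(x,r)\le C(b)$.
\end{lemma}

\begin{proof}
Put $F=|f(x)|+r$, and let $\chi$ be a standard cut-off function supported in $B_r(x)$ and equal to $1$ on $B_{r/2}(x)$. Then $|\nabla^j(f\chi)|\le CFr^{-j}$ for $0\le j\le n$. By Taylor's formula and the lower bound for $|f|+|\nabla f|$, we have $\int_Mf^2\chi\ge C^{-1}F^2r^n$. Testing \eqref{approx} with $f\chi$ gives
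\[
\int_Mf^2\chi e^{nu}=\int_M(u-u_{x,r})\Po(f\chi)+\int_M(Q_0-h)f\chi\le CF(1+b).
\]
By Jensen's inequality with weight $f^2\chi$, the left-hand side is at least $C^{-1}F^2r^n\exp(nu_{x,r}-Cb)$.
\end{proof}

\subsection{Reflection across the nodal hypersurface}

For $|\delta(x)|\le\delta_0$, let $x^*$ be the reflection of $x$ across $\partial\Omega$ along the normal geodesic. This is a smooth involution with Jacobian $1+O(|\delta|)$. We write $\omega^*$ for the push-forward of a measure $\omega$ under it. Define
\[
K(x,y)=\frac\gamma2\log\Big(1+\frac{4(\delta(x)\delta(y))^+}{d(x,y)^2}\Big),\qquad K_0(x,y)=\gamma\log^+\frac{|\delta(x)|}{2d(x,y)},
\]
and $K_1=K-K_0$. All three kernels vanish unless $x$ and $y$ lie on the same side of $\partial\Omega$. Since the reflection is bi-Lipschitz, $K(x^*,y^*)\le CK(x,y)$. The next lemma is proved in Appendix \ref{apdGreen}.

\begin{lemma}\label{lemKernel}
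For $|\delta(x)|\le\delta_0$ and all $y\ne x,x^*$, there holds
\begin{equation}\label{reflect}
G(x^*,y)-G(x,y)=K(x^*,y)-K(x,y)+O(|\delta(x)|).
\end{equation}
Moreover, whenever $d(y,y')<|\delta(y)|/2$, we have for all $x$
\begin{equation}\label{far}
0\le K_1(x,y)\le CK(x,y').
\end{equation}
\end{lemma}

We now come to the key step, which takes the place of a bound for $\int_M|f|e^{nu}$.

\begin{lemma}\label{lemDec}
There is a decomposition $fe^{nu}=\sigma+\tau+h'$ into integrable functions with
\[
0\le\sigma\le f^+e^{nu},\qquad\sigma(M)\to\kappa,\qquad A[G\tau]\le C,\qquad\|h'\|_{L^1}\to0.
\]
\end{lemma}

\begin{proof}
If $\partial\Omega=\emptyset$, then $f>0$ and we take $\sigma=fe^{nu}$. Otherwise put
\[
\epsilon=A^{-n-1},\qquad U=\{-\epsilon<\delta<0\},\qquad m=\int_M|f|e^{nu}.
\]

\noindent\textbf{Step 1}. We claim that $\int_{M\setminus U}f^-e^{nu}\to0$. Let $\delta(x)\le-\epsilon$, so that $f\le0$ on $B_\epsilon(x)$. With a cut-off function $\chi$ for this ball, put
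\[
\Phi=\chi\,\big(G(x,\cdot)+\gamma\log\epsilon+\sup|H|\big)\ge0.
\]
By \eqref{Green}, $\Po\Phi$ equals the Dirac mass at $x$ minus a function $\zeta$ supported in $B_\epsilon(x)$ with $|\zeta|\le C\epsilon^{-n}$. Since $\Po1=0$, we have $\int_M\zeta=1$. Using $\Phi f\le0$ and \eqref{avg}, we obtain
\begin{align*}
u(x)&=\int_M\zeta u+\int_M\Phi\,(fe^{nu}+h-Q_0)\\
&\le\overline u+CA^{1/2}\log A+\gamma\int_M\log\frac{\diam M}{d(x,\cdot)}\,|h|.
\end{align*}
By \eqref{BM} and \eqref{ubar}, it follows that $\int_{\{\delta\le-\epsilon\}}e^{nu}\to0$.

\smallskip\noindent\textbf{Step 2}. We claim that $m\le CA^{n/2}$. For $x\in U$ take the largest $r\le\delta_0$ with $\int_{B_r(x)}|\nabla u|^n\le1$. By \eqref{Trud} and Lemma \ref{lemTheta},
\[
\int_{B_r(x)}|f|e^{nu}\le C\Theta(x,r)\le C.
\]
Besicovitch's theorem provides a cover of $U$ by such balls with bounded overlap. Their number is at most $C(1+\int_M|\nabla u|^n)\le CA^{n/2}$. The claim follows from Step 1 and $\int_Mfe^{nu}\to\kappa$. Consequently,
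\begin{equation}\label{eta}
\eta:=\epsilon(1+m)\quad\text{satisfies}\quad\eta(1+m)\to0.
\end{equation}

\smallskip\noindent\textbf{Step 3}. Let $\beta_0=f^-e^{nu}\mathbf 1_U$ and $D(x)=u(x^*)-u(x)$ for $x\in U$. By Green's formula and \eqref{reflect},
\[
D(x)=\int_M\big(K(x^*,\cdot)-K(x,\cdot)\big)(fe^{nu}+h)+O(\eta).
\]
Here $K(x^*,\cdot)f\ge0$ and $-K(x,\cdot)f=K(x,\cdot)f^-$. Moreover, $K(x^*,y)\le CK(x,y^*)$ if $0<\delta(y)<\delta_0$, and $K(x^*,y)\le C\epsilon$ if $\delta(y)\ge\delta_0$. Hence
\[
D\ge K\beta_0-K\omega-C\eta\ \text{ on }U,\qquad\omega:=|h|\mathbf 1_{\{\delta<0\}}+C\big(|h|\mathbf 1_{\{0<\delta<\delta_0\}}\big)^*,
\]
and $\omega(M)\to0$. To remove the singular part of $K\omega$, let
\[
S=\big\{x\in U:\ \omega(B_r(x))>\tfrac12\beta_0(B_r(x))\text{ for some }r<\epsilon\big\},\qquad\beta=\beta_0\mathbf 1_{U\setminus S}.
\]
By Besicovitch's theorem, $\beta_0(S)\le C\omega(M)$. Together with Step 1, this gives
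\begin{equation}\label{lost}
\|f^-e^{nu}-\beta\|_{L^1}\to0.
\end{equation}
Since $K_0\omega(x)=\gamma\int_0^{|\delta(x)|/2}\omega(B_r(x))\,dr/r$, and likewise for $\beta_0$, we have $K_0\omega\le\frac12K_0\beta_0\le\frac12K\beta_0$ on $U\setminus S$. Therefore
\begin{equation}\label{Dlow}
D\ge\tfrac12K\beta-K_1\omega-C\eta\quad\text{on }U\setminus S.
\end{equation}

\smallskip\noindent\textbf{Step 4}. Put $\tau=\beta^*-\beta$ and $J=\int_MK\beta\,d\beta$, which is finite because $\beta$ is a bounded function. By \eqref{reflect},
\begin{equation}\label{Gtau}
G\tau=K\beta^*-K\beta+O(\eta)\quad\text{on }M.
\end{equation}
Hence, by \eqref{eta},
\begin{equation}\label{tauE}
A[G\tau]=\int_M\tau\,G\tau\le CJ+o(1).
\end{equation}
Let $\delta(y)=-t<0$. By \eqref{Gtau}, we have $G\tau=-K\beta+O(\eta)$ on $B_{t/2}(y)$, and $G\tau\ge-C\eta$ on $\Omega\cap B_{2t}(y)$. Each of these two sets occupies a definite proportion of $B_{2t}(y)$. Thus \eqref{far} and \eqref{tauE} give
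\[
\int_MK_1(x,y)\,d\beta(x)\le C\fint_{B_{t/2}(y)}K\beta\le C\|G\tau\|_{\BMO}+C\eta\le C(1+J^{1/2}).
\]
Integrating with respect to $\omega$, we obtain
\begin{equation}\label{K1}
\int_MK_1\omega\,d\beta\le o(1)(1+J^{1/2}).
\end{equation}

\smallskip\noindent\textbf{Step 5}. Let $\sigma'=f^+e^{nu}-\beta^*$. By \eqref{lost}, $\sigma'(M)\to\kappa$. Outside the mirror image of $U\setminus S$ we have $\sigma'\ge0$. On this mirror image, a change of variables gives $\sigma'=\big((e^{nD+O(\epsilon)}-1)\beta\big)^*$, because both the Jacobian and $f(x^*)/|f(x)|$ are $1+O(\epsilon)$. From $e^z-1\ge z$ and \eqref{Dlow} we get
\begin{equation}\label{sigmalow}
\sigma'\ge\Big(\big(\tfrac n2K\beta-nK_1\omega-C\eta\big)\beta\Big)^*\quad\text{on }M.
\end{equation}
Integrating this inequality and using \eqref{eta} and \eqref{K1}, we find
\[
\tfrac n2J\le\kappa+o(1)(1+J^{1/2}).
\]
So $J$ is bounded, and so is $A[G\tau]$ by \eqref{tauE}. Now \eqref{K1} and \eqref{sigmalow} show that $(\sigma')^-\to0$ in $L^1$. The lemma follows with $\sigma=(\sigma')^+$ and $h'=-(\sigma')^--(f^-e^{nu}-\beta)$.
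\end{proof}

\subsection{Blow-up limits}

By Lemma \ref{lemDec} we can write
\[
u=\overline u+G\sigma+\varphi+\psi,\qquad\varphi=G(\tau-Q_0),\qquad\psi=G(h+h').
\]
From \eqref{Green} we then have, uniformly in $x$ and $r\le\diam M$,
\begin{equation}\label{BMO}
\|\nabla\varphi\|_{L^n}\le C,\qquad\|\psi\|_{\BMO}\to0,\qquad\|u\|_{\BMO}+r\fint_{B_r(x)}|\nabla u|\le C.
\end{equation}
In particular, Lemma \ref{lemTheta} applies with a uniform $b$. Put $\theta=\Lambda_n/8$.

\begin{lemma}\label{lemLocal}
Let $x\in M$ and $r\le\delta_0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\sigma(B_{2r}(x))\le\theta$, then $\fint_{B_r(x)}e^{2n|u-u_{x,r}|}\le C$ and $\sigma(B_r(x))\le C\Theta(x,r)$.
\item If $\sigma(B_r(x))\ge\frac34\Lambda_n$ and $r\le r'\le2\diam M$, then $\Theta(x,r')\le C(r/r')^{1/2}\Theta(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Green}, for all $r\le2\diam M$,
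\begin{equation}\label{Gavg}
G(\cdot,y)_{x,r}=-\gamma\log(r+d(x,y))+O(1).
\end{equation}
Hence on $B_r(x)$ we have
\[
|G\sigma-(G\sigma)_{x,r}|\le C+\gamma\int_{B_{2r}(x)}\log^+\frac r{d(\cdot,y)}\,d\sigma(y),
\]
and similarly for $\psi$. As $3n\gamma\theta=3n/4$, we may use \eqref{BM} to bound the averages of $e^{3n|G\sigma-(G\sigma)_{x,r}|}$ and $e^{12n|\psi-\psi_{x,r}|}$. The average of $e^{12n|\varphi-\varphi_{x,r}|}$ is bounded by \eqref{Trud}. H\"older's inequality and $\sigma\le f^+e^{nu}$ give (i).

In the situation of (ii), \eqref{Gavg} and $\sigma\ge0$ yield
\[
(G\sigma)_{x,r'}-(G\sigma)_{x,r}\le C-\gamma\int_{B_r(x)}\log\frac{r'+d(x,y)}{r+d(x,y)}\,d\sigma(y)\le C-\frac32\log\frac{r'}r.
\]
By \eqref{avg} and \eqref{BMO}, the average of $\varphi+\psi$ changes by at most $C+\frac1{2n}\log(r'/r)$. So $\Theta(x,r')/\Theta(x,r)\le C(r'/r)^{n+1-3n/2+1/2}$, and the exponent is at most $-1/2$ because $n\ge4$.
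\end{proof}

We call a sequence $(x_k,r_k)$ with $r_k\to0$ a \emph{bubble} if the pull-backs of the measures $\sigma_k$ under $\xi\mapsto\exp_{x_k}(r_k\xi)$ converge locally weakly on $\R^n$ to an absolutely continuous measure of total mass $\Lambda_n$.

\begin{lemma}\label{lemBubble}
Suppose that $r_k\to0$ and $\sigma_k(B_{r_k}(x_k))=\theta$. Suppose also that, for each $R$ and all large $k$, we have $\sigma_k(B_{r_k/2}(x))\le\theta$ for all $x\in B_{Rr_k}(x_k)$. Then a subsequence of $(x_k,r_k)$ is a bubble.
\end{lemma}

\begin{proof}
Put $F_k=|f(x_k)|+r_k$ and
\[
v_k(\xi)=u_k(\exp_{x_k}(r_k\xi))+\log r_k+\tfrac1n\log F_k,\qquad f_k(\xi)=F_k^{-1}f(\exp_{x_k}(r_k\xi)).
\]
The ball $B_{r_k}(x_k)$ meets $\Omega$. Hence, along a subsequence, $f_k\to f_\infty$ in $C^\infty_{\loc}$. Here $f_\infty\equiv1$ if $|f(x_k)|/r_k\to+\infty$. Otherwise $x_k$ approaches $\partial\Omega$, and $f_\infty$ is a non-constant affine function by \eqref{R}.

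By Lemma \ref{lemLocal}(i) and \eqref{BMO}, the average of $e^{2n|u-u_{x_k,r_k}|}$ over $B_{Rr_k}(x_k)$ is bounded for each $R$. In particular $\theta\le C\Theta(x_k,r_k)$, while $\Theta(x_k,r_k)\le C$ by Lemma \ref{lemTheta}. Therefore $e^{n|v_k|}$ is bounded in $L^2_{\loc}$, and $v_k$ is bounded in $W^{1,1}_{\loc}$ by \eqref{BMO}. Along a subsequence, $v_k\to v$ and $e^{nv_k}\to e^{nv}$ in $L^1_{\loc}$, and
\begin{equation}\label{limit}
(-\Delta)^{n/2}v=f_\infty e^{nv}\ \text{ in }\R^n,\qquad v\in\BMO(\R^n).
\end{equation}
Since $e^{nv}\in L^2_{\loc}$, the function $v$ is smooth. We may assume that the rescaled measures $\sigma_k$ converge to a finite measure $\sigma_\infty\le f_\infty^+e^{nv}$. Below, $v_R$ is the average of $v$ over $B_R(0)$, and $\chi_R=\chi(\cdot/R)$ is a cut-off function equal to $1$ on $B_R(0)$ and supported in $B_{2R}(0)$.

\smallskip\noindent\textbf{Case 1}. Suppose that $f_\infty$ is not constant. After a rotation, $\partial_1f_\infty=\alpha\ne0$. Passing to the limit in $\Theta(x_k,Rr_k)\le C$ gives $R^{n+1}e^{nv_R}\le C$ for $R\ge1$. Since $\sigma_\infty$ is finite, Lemma \ref{lemLocal}(i) passes to the limit on $B_{|\xi|/4}(\xi)$ when $|\xi|$ is large. Thus, for large $R$, the functions $W_R=v(R\,\cdot)-v_R$ have $e^{n|W_R|}$ bounded in $L^2(\{1/2<|\xi|<2\})$. They solve
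\[
(-\Delta)^{n/2}W_R=R^ne^{nv_R}f_\infty(R\,\cdot)\,e^{nW_R},
\]
in which the coefficient of $e^{nW_R}$ is bounded in $C^\infty_{\loc}$. Elliptic estimates bound $W_R$ and all its derivatives on the unit sphere. Hence, for large $|\xi|$,
\begin{equation}\label{decay}
e^{nv(\xi)}\le C|\xi|^{-n-1},\qquad|\nabla^jv(\xi)|\le C_j|\xi|^{-j}\quad(j\ge1).
\end{equation}
Now we test \eqref{limit} with $\chi_R\partial_1v$. The expression $\partial_1v\,(-\Delta)^{n/2}v$ is the divergence of a linear combination of products $\nabla^iv\,\nabla^jv$ with $i,j\ge1$ and $i+j=n$. By \eqref{decay}, its integral against $\chi_R$ is $O(1/R)$. On the other hand,
\[
n\int_{\R^n}\chi_Rf_\infty e^{nv}\partial_1v=-\int_{\R^n}(\alpha\chi_R+f_\infty\partial_1\chi_R)e^{nv}=-\alpha\int_{\R^n}\chi_Re^{nv}+O(1/R).
\]
Letting $R\to+\infty$ gives $\int_{\R^n}e^{nv}=0$. So this case does not occur.

\smallskip\noindent\textbf{Case 2}. Suppose that $f_\infty\equiv1$. Testing \eqref{limit} with $\chi_R$ gives $\int_{\R^n}e^{nv}\le C\|v\|_{\BMO}$. We use the classification of Lin \cite{Lin}, Wei and Xu \cite{WX}, and Martinazzi, as stated in \cite[Theorems 1 and 2]{Mar1}: a solution of $(-\Delta)^{n/2}v=e^{nv}$ with $e^{nv}\in L^1(\R^n)$ is the sum of a polynomial and a function which is $O(\log|\xi|)$ at infinity, and if the polynomial is constant, then $v$ is a standard spherical solution, so that $\int_{\R^n}e^{nv}=\Lambda_n$. In our case the polynomial is constant because $v\in\BMO$.

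It remains to show that the non-negative measure $\tau_\infty=e^{nv}-\sigma_\infty$ vanishes. It is the distributional limit of the rescaled $\tau_k$. After subtracting constants, the rescaled $\varphi_k$ subconverge weakly in $W^{1,n}_{\loc}$ to a function $\varphi_\infty$ with $\nabla\varphi_\infty\in L^n(\R^n)$ and $(-\Delta)^{n/2}\varphi_\infty=\tau_\infty$. Therefore
\[
\int_{\R^n}\chi_R\,d\tau_\infty\le CR^{1-n}\int_{\{R<|\xi|<2R\}}|\nabla\varphi_\infty|\le C\|\nabla\varphi_\infty\|_{L^n(\{|\xi|>R\})}\to0
\]
as $R\to+\infty$. Hence $\sigma_\infty=e^{nv}$.
\end{proof}

\subsection{Proof of Proposition \ref{propCpt}}

We exhaust the bubbles in the manner of \cite{DR,Mar2}. Consider families of bubbles $(x_k^i,r_k^i)$, $1\le i\le N$, defined along some subsequence, with
\[
d(x_k^i,x_k^j)/(r_k^i+r_k^j)\to+\infty\quad\text{for }i\ne j.
\]
Any such family has $N\Lambda_n\le\kappa$, so we may choose one with $N\ge0$ maximal. Put
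\[
\ell_k(x)=\min_i\big(d(x,x_k^i)+r_k^i\big),
\]
with $\ell_k\equiv1$ if $N=0$. Let $\varrho_k(x)$ be the largest $r$ with $\sigma_k(B_r(x))=\theta$. Both functions are positive and $1$-Lipschitz.

We claim that $\varrho_k\ge c\,\ell_k$ on $M$ for some $c>0$ and all large $k$. Otherwise let $x_k$ minimize $\varrho_k/\ell_k$ and put $r_k=\varrho_k(x_k)$, so that $r_k=o(\ell_k(x_k))$ along a subsequence. On $B_{Rr_k}(x_k)$ we have $\ell_k\ge\ell_k(x_k)/2$ for large $k$, and hence $\varrho_k\ge r_k/2$. By Lemma \ref{lemBubble}, we may assume that $(x_k,r_k)$ is a bubble. If $d(x_k,x_k^i)=O(r_k^i)$ along a subsequence, then $r_k=o(r_k^i)$, and the limit measure of the $i$-th bubble would have an atom. So $d(x_k,x_k^i)/r_k^i\to+\infty$ for each $i$. Since $r_k=o(\ell_k(x_k))$, also $d(x_k,x_k^i)/r_k\to+\infty$. This contradicts the maximality of $N$ and proves the claim.

Decreasing $c$ if necessary, we obtain from Lemma \ref{lemLocal}(i) that
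\begin{equation}\label{neck}
\sigma\big(B_{c\ell(x)/2}(x)\big)\le C\Theta\big(x,c\ell(x)/2\big)\quad\text{for all }x\in M.
\end{equation}
If $N=0$, this and \eqref{BMO} give $\sigma(M)\le Ce^{n\overline u}\to0$, which is false. So $N\ge1$. Fix $R_0$ such that $\sigma(B_{R_0r^i}(x^i))\ge\frac34\Lambda_n$ for all $i$. These balls meet $\Omega$, so $\Theta(x^i,R_0r^i)\le C$ by Lemma \ref{lemTheta}. Suppose that the minimum defining $\ell(x)$ is attained at the index $i$ and that $\ell(x)\ge R_0r^i$. By \eqref{BMO} and Lemma \ref{lemLocal}(ii), the right-hand side of \eqref{neck} is at most
\[
C\Theta\big(x^i,\ell(x)\big)\le C\big(r^i/\ell(x)\big)^{1/2}.
\]
For each $j$, the set of such $x$ with $2^jr^i\le\ell(x)<2^{j+1}r^i$ is covered by a bounded number of the balls in \eqref{neck} centered in it. Summing over $i$ and $j$ gives
\[
\sigma\Big(M\setminus\bigcup_{i=1}^NB_{Rr^i}(x^i)\Big)\le CR^{-1/2}\quad\text{for }R\ge R_0.
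\]
Letting first $k\to+\infty$ and then $R\to+\infty$, we find $\kappa=N\Lambda_n$. This contradiction completes the proof.\qed

\section{Convergence of the flow}\label{secConv}

We return to the general equation \eqref{gen}. Note that the next result requires a bound only along a sequence of times.

\begin{proposition}\label{propLS}
Let $w$ solve \eqref{gen} on $[0,+\infty)$ with $|c'|+|a\cdot c'|\le Ce^{-bs}$ for some $b>0$. Suppose that $w(s_k)$ is bounded in $H^n(M)$ for some sequence $s_k\to+\infty$; by Lemma \ref{lemReg}, this holds if $w$ is bounded in $H^{n/2}(M)$. Then $w(s)\to w_\infty$ in $C^\infty(M)$ and $a(s)\to a^\infty$ as $s\to+\infty$, where $Q_{w_\infty}=\sum_ia_i^\infty f_i$.
\end{proposition}

\begin{proof}
We may assume that $w(s_k)\to w_\infty$ in $H^{n/2}(M)$. Then $|c(s)-c[w_\infty]|\le Ce^{-bs}$. Put $a^\infty=\widehat a[w_\infty]$ and consider the Lagrangian
\[
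\mathscr L(w,a)=\E[w]-\E[w_\infty]-a\cdot(c[w]-c[w_\infty])
\]
on the Hilbert space $X=H^{n/2}(M)\times\R^l$. It is real analytic by \eqref{Adams}, and its Hessian is a compact perturbation of an isomorphism $X\to X^*$. For an analytic function whose Hessian at a critical point is Fredholm of index zero, the {\L}ojasiewicz--Simon inequality \cite[Theorem 1]{FM} applies. It gives $\vartheta\in[1/2,1)$ such that
\begin{equation}\label{LS}
|\mathscr L(w,a)|^\vartheta\le C\|\mathscr L'(w,a)\|_{X^*}\quad\text{near }(w_\infty,a^\infty).
\end{equation}
If $(w_\infty,a^\infty)$ is not a critical point, then \eqref{LS} holds trivially. Along the flow,
\[
\mathscr L'(w,a)=\big(-ne^{nw}w_s,\ c[w_\infty]-c(s)\big).
\]

By \eqref{genE}, for $C_1$ large the function $\Psi(s)=\E[w(s)]-\E[w_\infty]+C_1e^{-bs}$ satisfies
\[
-\Psi'\ge n\int_Mw_s^2e^{nw}+e^{-bs}.
\]
Since $\Psi(s_k)\to0$, it is positive. By \eqref{mult}, there is $\epsilon>0$ such that \eqref{LS} applies to $(w(s),a(s))$ whenever $s$ is large and $\|w(s)-w_\infty\|_{H^{n/2}}<\epsilon$. For large $k$, let $[s_k,s_k')$ be the maximal interval starting at $s_k$ on which the last inequality holds. By Lemma \ref{lemReg}(i), $w$ is bounded in $H^n\subset L^\infty$ on these intervals, uniformly in $k$. On them \eqref{LS} gives
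\[
\Psi^\vartheta\le C\big(\|w_s\|_{L^2}+e^{-bs/2}\big)\le C(-\Psi')^{1/2},
\]
and hence $-(\Psi^{1-\vartheta})'\ge C^{-1}(-\Psi')^{1/2}\ge C^{-1}\|w_s\|_{L^2}$. It follows that
\[
\int_{s_k}^{s_k'}\|w_s\|_{L^2}\,ds\le C\Psi(s_k)^{1-\vartheta}\to0.
\]
Interpolating between $L^2$ and $H^n$, we see that $\|w-w_\infty\|_{H^{n/2}}\le\epsilon/2$ on $[s_k,s_k')$ for large $k$. Thus $s_k'=+\infty$ and $w(s)\to w_\infty$ in $L^2$. By Lemma \ref{lemReg}(ii) the convergence is smooth, and $a(s)\to a^\infty$ by \eqref{mult}. Finally, $w_s$ converges to $\sum_ia_i^\infty f_i-Q_{w_\infty}$, and this limit must vanish.
\end{proof}

\section{Proof of main results}\label{secProofs}

\subsection{Proof of Theorems \ref{thmMain} and \ref{thmNeg}}

We first establish the dichotomy. Whenever the flow converges, \eqref{evol} shows that $\kappa(\lambda_\infty-1)=0$. For $0\le\kappa<\Lambda_n$, alternative (i) always holds with $\E_*=\inf_Y\E$, by Lemma \ref{lemSub}, Corollary \ref{corGlobal}, and Proposition \ref{propLS}.

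\smallskip\noindent\textbf{The negative case}. By Corollary \ref{corGlobal}, $T=+\infty$. If $u(t)$ is bounded in $H^{n/2}(M)$, it converges by Proposition \ref{propLS}. Otherwise \eqref{linear} holds. In particular $V$ is not constant, so $f$ and $1$ are linearly independent. Put
\[
w=u-\frac1n\log V,\qquad s=\int_{t_0}^t\frac{dt'}{V(t')}.
\]
We continue to write $V'$ for $dV/dt$. Since $\frac d{ds}\log V=V'$, it follows from \eqref{linear} that $s$ ranges over $[0,+\infty)$ and $V\ge C^{-1}e^{n|\kappa|s/2}$. As $Q_w=VQ_u$, we have
\[
\partial_sw=V\lambda f+\kappa(1-\lambda)-Q_w.
\]
This is \eqref{gen} with $(f_1,f_2)=(f,1)$, $a=(V\lambda,\kappa(1-\lambda))$, and $c=(\kappa/V,1)$. Hence
\[
\Big|\frac{dc}{ds}\Big|=\frac{|\kappa|V'}V,\qquad\Big|a\cdot\frac{dc}{ds}\Big|=|\kappa\lambda|V'\le CV^{-b}
\]
by Lemma \ref{lemNeg}. Both quantities decay exponentially in $s$. By \eqref{genE}, $\E[w]$ is therefore bounded from above, so $\frac n4A[w]\le C+n|\kappa|\overline w$. Since $\int_Me^{nw}=1$, Jensen's inequality gives $\overline w\le C$. Thus $w$ is bounded in $H^{n/2}(M)$.

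By Proposition \ref{propLS}, $w\to w_\infty$ smoothly and $V\lambda\to a_\infty$ for some number $a_\infty$. Hence $\lambda\to0$ and $V/t\to n|\kappa|$. The metric $g_\infty=e^{2w_\infty}g_0$ has $Q$-curvature $a_\infty f+\kappa$, and $c[w_\infty]=(0,1)$. Finally,
\[
\E[u]=\E[w]+\kappa\log V=\kappa\log t+O(1).
\]
So we are in alternative (ii), and Theorem \ref{thmNeg} is proved.

\smallskip\noindent\textbf{The supercritical case}. Suppose that (ii) fails. Then the energy is bounded from below, and $T=+\infty$ by Corollary \ref{corGlobal}. By \eqref{finite} we have $\int_0^\infty VF_2(1+t)^{-1}dt<+\infty$. Hence $VF_2\to0$ along some sequence $t_k\to+\infty$. By \eqref{CS}, along this sequence $\lambda\to1$ and $u_te^{nu}\to0$ in $L^1$. Thus the functions $u(t_k)+\frac1n\log\lambda(t_k)$ satisfy \eqref{approx}, and $u(t_k)$ is bounded in $H^{n/2}(M)$ by Proposition \ref{propCpt}. Since $V\ge\kappa/\sup f$, we also have $F_2(t_k)\to0$. So
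\[
\int_MQ_u^2e^{nu}\le2F_2+2\lambda^2\int_Mf^2e^{nu}
\]
is bounded at the times $t_k$. By \eqref{elliptic}, $u(t_k)$ is bounded in $H^n(M)$. The flow converges by Proposition \ref{propLS}.

\smallskip\noindent\textbf{The threshold}. In both cases, the solutions to \eqref{eqQ} with $\E\le0$ form a bounded subset of $H^{n/2}(M)$. This follows from Lemma \ref{lemNeg} with $\lambda=1$ if $\kappa<0$, and from Proposition \ref{propCpt} if $\kappa>\Lambda_n$. So the energies of all solutions have a common lower bound $\E_*$. By monotonicity, $\E\ge\E_*$ along every convergent flow line. Thus (ii) holds if and only if $\E[u(t)]<\E_*$ for some $t<T$. By continuous dependence, this is an open condition on $u_0$. It is satisfied by some $u_0$ whenever $\inf_Y\E=-\infty$.

If $\kappa<0$ and $f\le0$, then $\int_Mf\,d\mu_{g_\infty}=0$ is impossible, so (ii) never occurs. If $\kappa<0$ and $\sup f>0$, then $f$ changes sign and there is a smooth $w$ with $\int_Mfe^{nw}=0$. For $\epsilon>0$ the integral $\int_Mfe^{n(w-\epsilon f)}$ is negative, and it tends to $0$ as $\epsilon\to0$. Hence $w-\epsilon f+C_\epsilon\in Y$ for constants $C_\epsilon\to+\infty$, and the energy of these functions tends to $-\infty$.

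Finally, let $\kappa>\Lambda_n$ and $f(p)>0$. Take smooth probability densities $\zeta_r\le Cr^{-n}$ supported in $B_r(p)$ and put $\varphi_r=\Lambda_nG\zeta_r$. By \eqref{Green},
\[
\varphi_r=-2\log(r+d(p,\cdot))+O(1),\qquad A[\varphi_r]=\Lambda_n\int_M\varphi_r\zeta_r=-2\Lambda_n\log r+O(1).
\]
So $\int_Mfe^{n\varphi_r}$ is comparable to $r^{-n}$ as $r\to0$. Adding a constant of the form $\log r+O(1)$ to $\varphi_r$, we get an element of $Y$ with energy $n(\kappa-\Lambda_n)\log r+O(1)\to-\infty$. This completes the proof of Theorem \ref{thmMain}.\qed

\subsection{Proof of Theorem \ref{thmEx}}

A quadratic zero of $f$ acts like a conical singularity, and such singularities are known to create new critical values of the total curvature; see \cite{JSY}. We arrange for $\kappa$ to be such a value. Here $n=4$, $\Lambda_4=16\pi^2$, and $\kappa$ will be $24\pi^2$, so that
\begin{equation}\label{three}
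\gamma\kappa=3.
\end{equation}

\noindent\textbf{Step 1}. We construct the manifold. In dimension four, with $R$ the scalar curvature,
\[
\kappa=\frac16\int_M\big(R^2-3|\Ric|^2\big),\qquad A[u]=\int_M(\Delta u)^2+\Big(\frac23Rg_0-2\Ric\Big)(\nabla u,\nabla u).
\]
Let $\Sigma_1$ be a hyperelliptic surface of genus $4$ with constant curvature $-\alpha$. Let $\Sigma_2$ be the Bolza surface, of genus $2$ and curvature $-1$. Its first positive Laplace eigenvalue is approximately $3.8$, and in particular larger than $2$; see \cite{Jen,SU}. The product $M=\Sigma_1\times\Sigma_2$ has volume $48\pi^2/\alpha$ and
\[
\kappa=16\pi^2(4-\alpha-1/\alpha).
\]
This function of $\alpha$ decreases strictly through the value $24\pi^2$ at $\alpha=2$. For $\alpha=2$ the Paneitz operator has the eigenvalues $(\nu_1+\nu_2)^2-2\nu_2$, where $\nu_i$ runs over the Laplace spectrum of $\Sigma_i$. Hence \eqref{P} holds. The product $\iota$ of the two hyperelliptic involutions is an isometry with finitely many fixed points. In normal coordinates at each of them it is $x\mapsto-x$.

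Let $p$ be a fixed point. In normal coordinates at $p$, use a radial cut-off function to make the metric Euclidean on $\{|x|<\epsilon\}$, leaving it unchanged outside $\{|x|<2\epsilon\}$. The new metrics are $\iota$-invariant, have uniformly bounded curvature, and converge in $C^1$ to the product metric as $\epsilon\to0$, uniformly for $\alpha$ near $2$. So their total $Q$-curvatures converge. Since $H^2\subset W^{1,4}$, the quadratic forms $A$ converge in norm on $H^2(M)$, and they all vanish on constants. Thus \eqref{P} persists for small $\epsilon$ and $\alpha$ near $2$. By the intermediate value theorem in $\alpha$, we obtain an invariant metric $g_0$ which satisfies \eqref{P}, has $\kappa=24\pi^2$, and is Euclidean on a ball $B_{5r}=B_{5r}(p)$.

\smallskip\noindent\textbf{Step 2}. Put $\varrho(x)=d(x,\iota x)$. We claim that every smooth $\iota$-invariant function $u$ satisfies
\begin{equation}\label{sharp}
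\kappa\log\int_M\varrho^2e^{4u}\le\E[u]+C.
\end{equation}
Let $Z=\int_M\varrho^2e^{4u}$ and $\rho=\varrho^2e^{4u}/Z$. Put $d_*(x,y)=\min\{d(x,y),d(x,\iota y)\}$ and
\[
I=-\iint\rho(x)\rho(y)\log d(x,y),\qquad\mathscr S=\int_M\rho\log\rho,\qquad L=-\int_M\rho\log\varrho.
\]
Define $I_*$ like $I$, with $d_*$ in place of $d$. By Lemma \ref{lemHLS}, both $4I$ and $4I_*$ are at most $\mathscr S+C$. Since $\rho$ is invariant and $d(x,y)d(x,\iota y)\ge d_*(x,y)\varrho(y)/2$, we have $2I\le I_*+L+\log2$. Hence
\[
6I\le2I+2I_*+2L+C\le\mathscr S+2L+C.
\]
Now $\log Z=4\int_Mu\rho-\mathscr S-2L$. With $\omega=\kappa\rho-Q_0$, which has mean zero, we get from \eqref{Green} and \eqref{three}
\begin{align*}
\kappa\log Z-\E[u]&=4\int_Mu\omega-2A[u]-\kappa(\mathscr S+2L)\\
&\le2\int_M\omega\,G\omega-\kappa(\mathscr S+2L)\le\kappa(6I-\mathscr S-2L)+C\le C.
\end{align*}

\smallskip\noindent\textbf{Step 3}. We define $f$. For $b>0$, choose a smooth invariant function $f_0\ge0$ whose zeros are exactly the fixed points of $\iota$, all of them non-degenerate minima, and such that $f_0=|x|^2e^{-b|x|^2}$ on $B_{3r}$. Let $\chi$ be a radially non-increasing cut-off function equal to $1$ on $B_r$ and supported in $B:=B_{2r}$. For $0<\eta\le1$ put
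\[
f=(\chi+\eta)f_0.
\]
The number $b$ is fixed in Step 4, and no constant below depends on $\eta$. The constant function $u_0\in Y$ has energy at most some $\E_0$ independent of $\eta$. By uniqueness, the flow starting from $u_0$ is invariant. As $f\le C\varrho^2$, \eqref{sharp} bounds its energy from below, and it is global by Corollary \ref{corGlobal}. If $u(t_k)$ were bounded in $H^4(M)$ for some $t_k\to+\infty$, then by Proposition \ref{propLS} the flow would converge to an invariant solution to \eqref{eqQ} with energy at most $\E_0$. It remains to exclude such solutions.

\smallskip\noindent\textbf{Step 4}. Let $u$ be such a solution. Put $\nu=fe^{4u}$, $m_0=\nu(B)$, and $m_1=\nu(M\setminus B)=\kappa-m_0$. Let $X$ be a smooth vector field supported in $B_{3r}$ and equal to $x\cdot\nabla$ on $B$. By Green's formula and symmetry,
\[
\int_MX(u)\,d\nu=\frac12\iint(X_x+X_y)G(x,y)\,d\nu(x)\,d\nu(y)-\int_MX(GQ_0)\,d\nu.
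\]
The kernel $(X_x+X_y)G$ is bounded by \eqref{Green}, and $(X_x+X_y)\log|x-y|=1$ on $B\times B$. Hence
\[
\int_MX(u)\,d\nu=-\frac\gamma2m_0^2+\int_Bx\cdot\nabla\psi\,d\nu+O(m_1),\qquad\psi=\int_BH(\cdot,y)\,d\nu(y)-GQ_0.
\]
Near $\overline B\times\overline B$ the function $(\Delta_x^2+\Delta_y^2)H$ is constant, so $H$ is smooth there. Moreover, $\psi$ is even. Thus $|x\cdot\nabla\psi|\le C_0|x|^2$ on $B$, where $C_0$ depends only on $(M,g_0)$ and $r$. We fix $b=2C_0+2$.

On the other hand, $\dv(fX)\le(6-2b|x|^2)f$ on $B$, and $|\dv(fX)|\le Cf$ outside $B$. Therefore
\[
\int_MX(u)\,d\nu=-\frac14\int_M\dv(fX)e^{4u}\ge-\frac32m_0+\frac b2\int_B|x|^2d\nu-Cm_1.
\]
By \eqref{three} we have $3-\gamma m_0=\gamma m_1$. Comparing the two expressions, we obtain
\begin{equation}\label{Poh}
\int_B|x|^2\,d\nu\le Cm_1=C\eta\int_{M\setminus B}f_0e^{4u}.
\end{equation}
By \eqref{sharp}, the right-hand side is at most $C\eta$. Hence $\nu(M\setminus B_r)\le C\eta$. For small $\eta$, Green's formula and \eqref{BM} then give $\int_{M\setminus B}e^{4(u-\overline u)}\le C$. So the right-hand side of \eqref{Poh} is in fact at most $C\eta e^{4\overline u}$. But $\nu\ge0$ and $G\ge-C$ imply $u\ge\overline u-C$, so the left-hand side is at least $C^{-1}e^{4\overline u}$. For small $\eta$ this is a contradiction.\qed

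\appendix

\section{Proof of \texorpdfstring{\eqref{Green}}{the Green's function estimate} and Lemma \ref{lemKernel}}\label{apdGreen}

\subsection{Green's function}

The estimates \eqref{Green} are standard; compare \cite{Ndi}. We recall why $H$ is Lipschitz. By self-adjointness, $\Po-(-\Delta_{g_0})^{n/2}$ has order at most $n-2$. In normal coordinates at $x$, with $r=d(x,\cdot)$, the coefficients of order $n$ and $n-1$ of $\Po-(-\Delta_{\R^n})^{n/2}$ are therefore $O(r^2)$ and $O(r)$. The function $-\gamma\log r$ is the fundamental solution of $(-\Delta_{\R^n})^{n/2}$. So for a fixed cut-off function $\chi$,
\[
\Po\big(G(x,\cdot)+\gamma\chi(r)\log r\big)=O(r^{2-n}).
\]
For $n/(n-1)<q<n/(n-2)$, the function in parentheses is thus bounded in $W^{n,q}\subset C^1$, uniformly in $x$. Hence $H$ is uniformly Lipschitz in $y$, and by symmetry also in $x$. The bounds for $\nabla^jG$ follow from interior estimates for $G(x,\cdot)+\gamma\log d(x,y)$ on $B_{d(x,y)/2}(y)$.

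\subsection{Proof of Lemma \ref{lemKernel}}

Formula \eqref{reflect} is antisymmetric in $x$ and $x^*$, so we may assume that $\delta(x)\delta(y)\ge0$. Then $K(x^*,y)=0$. Let $t=|\delta(x)|$ and let $p\in\partial\Omega$ be the foot point of $x$. If $d(p,y)$ exceeds half the injectivity radius, both $G(x^*,y)-G(x,y)$ and $K(x,y)$ are $O(t)$. Otherwise, Taylor's formula for $d(\cdot,y)^2$ along the normal geodesic through $p$ gives
\begin{align*}
d(x^*,y)^2-d(x,y)^2&=4\delta(x)\langle\exp_p^{-1}y,\nabla\delta(p)\rangle+O(t^3)\\
&=4\delta(x)\delta(y)+O\big(t\,d(p,y)^2+t^3\big).
\end{align*}
Since $d(x^*,y)\ge t$, we have $d(p,y)\le2d(x^*,y)$. Hence
\[
(1+O(t))\,d(x^*,y)^2=d(x,y)^2+4\delta(x)\delta(y).
\]
Taking logarithms and using that $H$ is Lipschitz, we obtain \eqref{reflect}.

To prove \eqref{far}, we may assume that $x$ and $y$ lie on the same side. Write $t=|\delta(x)|$, $t'=|\delta(y)|$, $d=d(x,y)$, and $k=tt'/(d^2+tt')$. Note that $|t-t'|\le d$. If $d\ge t/2$, then $tt'\le6d^2$, and so $0\le K_1=K\le Ck$. If $d<t/2$, then $t/2<t'<3t/2$, so $k\ge2/3$ and
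\[
K_1=\frac\gamma2\log\frac{4d^2+16tt'}{t^2}\in\Big[0,\frac\gamma2\log25\Big].
\]
Thus $0\le K_1\le Ck$ in both cases. If $d(y,y')<t'/2$, then $y'$ lies on the same side and $|\delta(y')|\ge t'/2$. Moreover, $t'^2\le d^2+2tt'$ gives $d(x,y')^2\le3(d^2+tt')$. Therefore $K(x,y')\ge\frac\gamma2\log(1+\frac23k)\ge C^{-1}k$.\qed

\section{A logarithmic Hardy--Littlewood--Sobolev inequality}

On $\R^n$ and $\mathbb S^n$ the following inequality, with the optimal additive constant, is due to Beckner \cite{Bec} and to Carlen and Loss \cite{CaL}. We need it for the pseudo-metric $d_*$, so we include a proof.

\begin{lemma}\label{lemHLS}
Let $d'$ be a continuous pseudo-metric on $M$ whose balls of radius $r$ have volume at most $C_0r^n$ for all $r>0$. Then every continuous probability density $\rho$ satisfies
\[
-n\iint\rho(x)\rho(y)\log d'(x,y)\le\int_M\rho\log\rho+C(C_0,n).
\]
\end{lemma}

\begin{proof}
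In this proof balls refer to $d'$. The hypothesis and the conclusion are unchanged if $(d',d\mu_{g_0},\rho)$ is replaced by $(d'/r,r^{-n}d\mu_{g_0},r^n\rho)$. So we may assume that every ball of radius $1$ has $\rho$-mass at most $2/3$, while some ball $B_2(x_0)$ has $\rho$-mass at least $2/3$. Put
\[
U(x)=\int_M\rho\log^+\frac1{d'(x,\cdot)},\qquad W(x)=\log\big(1+d'(x,x_0)\big).
\]
By Jensen's inequality,
\[
e^{nU(x)}\le1+\frac32\int_{B_1(x)}\rho\,d'(x,\cdot)^{-2n/3}.
\]
The volume bound then gives $\int_Me^{nU-4nW/3}\le C$. A second application of Jensen's inequality yields
\[
n\int_M\rho\Big(U-\frac43W\Big)\le\int_M\rho\log\rho+C.
\]
Considering only pairs with one point in $B_2(x_0)$ and the other outside $B_4(x_0)$, we also find
\[
\iint\rho(x)\rho(y)\log^+d'(x,y)\ge\frac43\int_M\rho W-C.
\]
Since $-\log d'=\log^+(1/d')-\log^+d'$, the lemma follows.
\end{proof}

\end{document}
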